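\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\diag}{\operatorname{diag}}

\title{Finiteness of the integrability test\\ for evolutionary lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formal symmetry test for a lattice equation $u_{,t}=f(u_{-m},\dots,u_m)$
consists of infinitely many conditions. We prove that a finite number of them,
depending on $m$ but not on $f$, implies all the others. The result extends to
multi-component lattices with nondegenerate leading part, including those of
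Toda and Ablowitz--Ladik type. The proof combines an explicit solution of matrix
equations $T(Y)=S[u]Y$, a root extraction for matrix formal symmetries and the
Ritt--Raudenbush basis theorem. It gives no numerical bound.
\end{abstract}

\section{Introduction}\label{s:intro}

In the symmetry approach \citep{MSY87,Yam06}, a lattice equation
\begin{equation}\label{ut}
 u_{,t}=f(u_{-m},\dots,u_m)
\end{equation}
is tested for integrability by solving the Lax equation
\begin{equation}\label{Lax}
 D_t(G)=[f_*,G].
\end{equation}
Here $f_*=\sum f^{(j)}T^j$, $f^{(j)}=\partial f/\partial u_j$, the operator $T$
is the shift $u_j\mapsto u_{j+1}$, and the formal symmetry $G$ is a Laurent
series in $T^{-1}$. For a scalar equation with $f^{(m)}\ne0$, \citet{Adl14}
proved that symmetries of arbitrarily high order give a solution of the form
\begin{equation}\label{G}
 G=f^{(m)}T^m+\dots+f^{(1)}T+g_0+g_{-1}T^{-1}+\cdots.
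\end{equation}
Its coefficients satisfy the equations
\begin{equation}\label{gj}
 f^{(m)}T^m(g_j)-T^j(f^{(m)})g_j=b_j,\qquad j=0,-1,-2,\dots,
\end{equation}
where $b_j$ is expressed through $f$ and the preceding coefficients.
\citet{Adl16} gave an algorithm which solves any scalar equation $T^m(y)-ay=b$
or shows that it has no solution. Each step of the test is thereby effective.
However, the number of steps is infinite, so the procedure gives a definite
answer only when the answer is negative. The same paper leaves open the
extension to lattices with several components.

Later, \citet{MNW22} obtained explicit integrability conditions in the symbolic
representation, and \citet{NW24} carried them over to nonabelian equations.
Conditions for systems of quad equations were derived by \citet{BX22}. In each
case the conditions again form an infinite sequence. Finitely many conditions
are known to suffice where a classification has been completed and the resulting
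list inspected: for $m=1$, with conservation laws taken into account
\citep{Yam83,Yam06}, and for certain quasilinear families with $m=2$
\citep{GYL17,GYL18} and $m=3$ \citep{MNW22}. For homogeneous polynomial scalar
partial differential equations, \citet{SW98} proved that one higher symmetry
implies infinitely many. We know of no finiteness theorem for general lattices
of a given order.

The purpose of this paper is to prove such a theorem. In the scalar case it
reads as follows: {\em for every $m$ there is a number $N$ such that, whatever
the meromorphic function $f$, if the first $N$ equations \eqref{gj} have a
common solution then so does the whole sequence.} In particular, a single
symmetry of order at least $N$ gives an exact formal symmetry. No polynomiality,
homogeneity or existence of an equilibrium is assumed. The general statement,
Theorem~\ref{th:main}, covers systems with nondegenerate leading part, and also
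formal conservation laws.

Two difficulties prevent a direct appeal to a Noetherian property. The first is
that successive conditions involve more and more shifts of $f$, and hence more
and more independent variables. It is dealt with in section~\ref{s:solve}. There
we solve the matrix equation $T(Y)=SY$ by a formula which requires no
integration, and deduce that the dimension of the solution space is governed by
differential equations in a fixed number of variables.

The second difficulty is that solvability is not expressed by equalities alone.
An integration constant introduced at one step may be fixed at a later one, as
happens for the modified Bogoyavlensky lattice \citep{Adl16}. Eliminating the
constants produces inequations, and a decreasing chain of sets defined by
equations and inequations need not stabilize. In section~\ref{s:test} we
therefore work with the dimensions of the spaces of all approximate solutions.
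Multiplication by $G$ makes these dimensions periodic in the degree, and this
forces stabilization. Section~\ref{s:ex} contains examples, which show that $N$
must grow with $m$ and that nondegeneracy of $G$ cannot be omitted.

\section{Notations}\label{s:not}

The variables $u_j=(u_j^1,\dots,u_j^q)$, $j\in\ZZ$, range over a connected open
set $\Omega\subseteq\CC^q$, and $u=u_0$. Let $\FF$ be the field of functions
which depend on finitely many $u_j$ and are meromorphic on the corresponding
power of $\Omega$. Rational functions are included, and so are branches of
multivalued functions which are meromorphic near some constant sequence. If
$y\in\FF$ and $T^k(y)-y$ is constant for some $k>0$, then $y$ is constant:
otherwise $T^k(y)$ would depend on a variable absent from $y$. For $f\in\FF^q$
we put
\[
 D_t=\nabla_f=\sum_{j,\alpha}T^j(f^\alpha)\,\partial/\partial u_j^\alpha,
\]
and $f^{(j)}$ denotes the Jacobian matrix with respect to $u_j$.

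Let $h$ be a finite tuple of elements of $\FF$ depending only on
$u_1,\dots,u_p$. An {\em $h$-polynomial} is a polynomial, with constant
coefficients, in the shifts of the components of $h$ and of their partial
derivatives. When the pair $(\Omega,h)$ varies in some class, with $q$, $p$ and
the size of $h$ fixed, an $h$-polynomial is called {\em universal} if it is
given by one formula for the whole class.

Series belong to the ring $\operatorname{Mat}_q(\FF)((T^{-1}))$, in which
$Tb=T(b)T$. To include Toda type lattices we allow the components to have
weights. Fix integers $\ell\ge1$ and $0\le\epsilon_1,\dots,\epsilon_q<\ell$, and
set
\[
 \deg(b\,e_{\alpha\beta}T^j)=\ell j+\epsilon_\beta-\epsilon_\alpha,
 \qquad 0\ne b\in\FF,
\]
where $e_{\alpha\beta}$ are the matrix units. The {\em standard grading} is
$\ell=1$; it is the only one needed for scalar equations. A series of degree $k$
is a sum $X=X_k+X_{k-1}+\cdots$ of homogeneous components. It is {\em
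nondegenerate} if $X_k$ has a homogeneous inverse, and then $X^{-1}$ exists and
is nondegenerate of degree $-k$. A homogeneous element of degree $\ell j$ has
the form $bT^j$ with a matrix $b$.

The lattice \eqref{ut} is called {\em nondegenerate} if $F=f_*$ is nondegenerate
of some degree $\mu\ge1$. Its leading component will be denoted by $A$, so that
\begin{equation}\label{A}
 A^\ell=aT^\mu,\qquad \det a\ne0.
\end{equation}
The numbers $q,m,\ell,\epsilon_\alpha,\mu$ form the {\em type} of the lattice.
In the standard grading with $\mu=m$, nondegeneracy means $\det f^{(m)}\ne0$.

\section{Solving of equation $T(Y)=SY$}\label{s:solve}

We consider linear systems
\begin{equation}\label{sys}
 T(Y)=SY,\qquad K(Y)=0,\qquad Y\in\FF^n,
\end{equation}
where $S$ is an invertible matrix and $K=\sum K_{ij}T^iD_t^j$ is a finite sum
with $j\ge0$ and with rectangular matrix coefficients. We assume that the
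entries of $S$, $S^{-1}$, $K_{ij}$ and $f$ are $h$-polynomials. For a single
system this is no restriction, since suitable shifts of these entries can be
taken as $h$.

\subsection{General solution}

Let $\xi=(\xi_1,\dots,\xi_{2p})\in\Omega^{2p}$. For each injective map
$\iota:\{1,\dots,p\}\to\{1,\dots,2p\}$ put
\begin{equation}\label{hi}
 h_\iota(\xi)=h(\xi_{\iota(1)},\dots,\xi_{\iota(p)}).
\end{equation}
The point $\xi$ is {\em regular} if all $h_\iota$ are holomorphic at it. Regular
points form a dense open set. Fix one of them and define two $p$-periodic
sequences $c$ and $z$ by
\[
 c_j=\xi_j,\qquad z_j=\xi_{p+j},\qquad j=1,\dots,p.
\]
Every $h$-polynomial is holomorphic at any sequence which equals $c$ to the left
of some site and equals $z$ from that site on.

Choose $l\ge1$ so that the expression for $S$ involves only $u_{-l},\dots,u_l$,
and set
\begin{equation}\label{Phi}
 \Pi=T^{-1}(S)\,T^{-2}(S)\cdots T^{-2l}(S),\qquad
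 \Phi=\Pi\big|_{u_j=c_j,\ j<-l}.
\end{equation}
The entries of $\Pi^{\pm1}$ are $h$-polynomials, so $\Phi$ is well defined and
invertible. Let $M$ be the matrix with $n$ columns obtained by writing
$T(\Phi)-S\Phi$ above $K(\Phi)$.

\begin{thm}\label{th:sol}
The map $\gamma\mapsto Y=\Phi\gamma$ is an isomorphism from
$\{\gamma\in\CC^n:M\gamma=0\}$ onto the space of solutions of \eqref{sys}.
\end{thm}

\begin{proof}
It suffices to show that each solution of $T(Y)=SY$ equals $\Phi\gamma$ with a
constant $\gamma$. If the last variable in $Y$ were $u_s$ with $s\ge l$, then
$T(Y)$ would depend on $u_{s+1}$ and $SY$ would not. If the first variable were
$u_s$ with $s<-l$, then $S^{-1}T(Y)$ would not depend on it. Hence $Y$ depends
only on $u_{-l},\dots,u_{l-1}$, and $T^{-2l}(Y)$ only on variables $u_j$ with
$j<-l$. Iteration of the equation gives
\begin{equation}\label{iter}
 Y=\Pi\,T^{-2l}(Y).
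\end{equation}
Take a point $z'$ at which $Y$ is holomorphic, so close to
$(z_{-l},\dots,z_{l-1})$ that $\Pi^{\pm1}$ are holomorphic at
$((c_j)_{j<-l},z')$. Then \eqref{iter} shows that $T^{-2l}(Y)$ is holomorphic at
$c$. Substituting $u_j=c_j$, $j<-l$, in \eqref{iter} gives $Y=\Phi\gamma$, where
$\gamma$ is the value of $T^{-2l}(Y)$ at $c$.
\end{proof}

If the coefficients are rational then so are all solutions, and $M\gamma=0$
becomes a finite linear system over $\CC$ once denominators are cleared. This
solves any equation
\[
 a_kT^k(y)+\dots+a_1T(y)+a_0y=b,\qquad \det(a_0a_k)\ne0,
\]
with matrix coefficients. One replaces $b$ by $\lambda b$, adds the equation
$T(\lambda)=\lambda$, takes $Y=(y,\dots,T^{k-1}(y),\lambda)$ and selects the
solutions with $\lambda=1$.

The device of freezing distant variables is taken from \citet[section
3.1]{Adl16}, where it is applied to $T^m(y)-ay=b$ with constant $a$. Related
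summation algorithms, for rational expressions in an unspecified sequence, are
due to \citet{KS06}. What we need from formula \eqref{Phi} is that it has the
same form for all coefficients, with no case distinctions.

\subsection{Dimension of the solution space}

We regard the finitely many components of the tuples \eqref{hi} as unknown
functions of the $2pq$ coordinates of $\xi$.

\begin{lem}\label{l:dim}
Suppose that the entries of $S^{\pm1}$, $K_{ij}$ and $f$ are universal on some
class of pairs $(\Omega,h)$. For every integer $d\ge0$ there is a set $\Sigma_d$
of differential polynomials with constant coefficients such that, for each pair
in the class, the solution space of \eqref{sys} has dimension at least $d$ if
and only if the functions $h_\iota$ annihilate $\Sigma_d$.
\end{lem}

\begin{proof}
The entries of $\Phi$ are polynomials in $h$ and its derivatives, evaluated at
lists of arguments of the form
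\[
 (c_{i+1},\dots,c_{i+s},u_{j+1},\dots,u_{j+p-s}),\qquad 0\le s\le p.
\]
Expressions of this kind are preserved by $T^{\pm1}$, by $\partial/\partial
u_j^\alpha$ and by $D_t$. So the entries of $M$ and all their partial
derivatives are of this kind, and they are given by formulas independent of
$\Omega$, $h$ and $\xi$. At $u=z$ each of the above lists consists of points
$\xi_i$ with distinct indices. Consequently $M$ is holomorphic at $z$, and its
Taylor coefficients there are the values at $\xi$ of fixed differential
polynomials in the $h_\iota$.

Write all these Taylor coefficients one below another, as a matrix $\widehat
M(\xi)$ with $n$ columns. Since $\Omega$ is connected, $M\gamma=0$ is equivalent
to $\widehat M(\xi)\gamma=0$. By Theorem~\ref{th:sol}, the dimension in question
equals $n-\operatorname{rank}\widehat M(\xi)$ at {\em every} regular point. For
$d\le n$ we can therefore take as $\Sigma_d$ the set of minors of $\widehat M$
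of size $n-d+1$. For $d>n$ we take $\Sigma_d=\{1\}$.
\end{proof}

\subsection{Triangular systems}

\begin{lem}\label{l:tri}
Consider a finite linear homogeneous system for vectors $y_1,\dots,y_r$, built
from $T^{\pm1}$ and $D_t$ with $h$-polynomial coefficients. Suppose that it
contains equations
\begin{equation}\label{tri}
 T^\mu(y_i)=s_iy_i+\sum_{j<i}(B_{ij}+B'_{ij}D_t)(y_j),\qquad i=1,\dots,r,
\end{equation}
where $\mu\ge1$, the $B_{ij},B'_{ij}$ are difference operators, and the entries
of $s_i^{\pm1}$ are $h$-polynomials. Then it is equivalent to a system
\eqref{sys}. If the data are universal then so is the new system.
\end{lem}

\begin{proof}
Order the vectors $y_{i,e}=D_t^e(y_i)$, $0\le e\le r-i$, lexicographically.
Applying $D_t^e$ to \eqref{tri}, we express $T^\mu(y_{i,e})-s_iy_{i,e}$ through
shifts of the preceding vectors. Indeed, for $j<i$ the order of the derivative
of $y_j$ is at most $e+1\le r-j$. These relations can be solved both for the
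highest and for the lowest shift of $y_{i,e}$. By induction, every shift of
$y_{i,e}$ is thus a combination, with $h$-polynomial coefficients, of the shifts
$T^\nu$, $0\le\nu<\mu$, of $y_{i,e}$ and its predecessors.

It follows that $Y=(T^\nu(y_{i,e}))_{0\le\nu<\mu}$ satisfies $T(Y)=SY$ with a
block triangular $S$. The diagonal blocks are the companion matrices of
$T^\mu-s_i$, so the entries of $S^{-1}$ are $h$-polynomials too. As $K(Y)=0$ we
take the original equations together with the relations which define the
components of $Y$ through the $y_i$.
\end{proof}

\section{Formal symmetry test}\label{s:test}

Throughout this section the lattice \eqref{ut} is nondegenerate.

\subsection{Approximate solutions}

Put
\[
 \LL(X)=D_t(X)-[F,X],\qquad \LL'(X)=D_t(X)-F'X+XF.
\]
Two cases will be treated together.
\begin{itemize}
\item[(S)] $F'=F$. Then $\LL'=\LL$, and its kernel consists of the formal
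symmetries.
\item[(C)] The grading is standard, $\mu=m$, $\det f^{(-m)}\ne0$ and
$F'=-F^\dag$, where $(bT^j)^\dag=T^{-j}b^\top$. The kernel of $\LL'$ consists of
the formal conservation laws.
\end{itemize}
In both cases $F'$ is nondegenerate of degree $\mu$. We define $A'$ and $a'$ for
it as in \eqref{A}. Note that
\begin{equation}\label{Leib}
 \LL'(XG)=\LL'(X)G+X\LL(G),\qquad \LL(G^{-1})=-G^{-1}\LL(G)G^{-1}.
\end{equation}

If $\deg X\le k$ then $\deg\LL'(X)\le k+\mu$. The vanishing of the first $r$
components of $\LL'(X)$, that is, the inequality
\begin{equation}\label{appr}
 \deg\LL'(X)\le k+\mu-r,
\end{equation}
is a condition on $X_k,\dots,X_{k-r+1}$ only. Let $V_{k,r}$ be the $\CC$-space
of sums $X=X_k+\dots+X_{k-r+1}$ which satisfy it, and let $V_{k,0}=0$. In case
(S), a series of degree $k$ satisfying \eqref{appr} is called an {\em
approximate formal symmetry of length $r$}. By \eqref{Leib}, integer powers of a
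nondegenerate one have length $r$ as well.

Let $W_{k,r}$ be the image of $V_{k,r}$ under the map $X\mapsto X_k$, and let
$v(k,r)$, $w(k,r)$ be the dimensions of $V_{k,r}$, $W_{k,r}$. The kernel of this
map is $V_{k-1,r-1}$. Hence
\begin{equation}\label{vw}
 W_{k,1}\supseteq W_{k,2}\supseteq\cdots,\qquad
 v(k,r)=\sum_{j=0}^{r-1}w(k-j,r-j).
\end{equation}

From now on $h$ consists of suitable shifts of $f$, $1/\det a$ and $1/\det a'$.
The shifts and the number $p$ depend only on the type, and not on $k$ or $r$.

\begin{lem}\label{l:V}
For a fixed type and fixed $k,r$, condition \eqref{appr} is equivalent to a
universal system \eqref{sys}. In particular, $v(k,r)$ is bounded independently
of $f$, and each inequality $v(k,r)\ge d$ is equivalent to the vanishing of a
fixed set $\Sigma_{k,r,d}$ of differential polynomials in the $h_\iota$.
\end{lem}

\begin{proof}
The component of degree $j+\mu$ of $\LL'(X)$ gives an equation $A'X_j-X_jA=B_j$.
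Here $B_j$ is linear in the components $X_i$ with $i>j$, and $D_t$ enters it
only through $D_t(X_{j+\mu})$. This equation implies
\[
 a'T^\mu X_j-X_jaT^\mu=\sum_{s=0}^{\ell-1}(A')^sB_jA^{\ell-1-s}.
\]
Write $X_j=\sum_e x_{j,e}T^e$. The sum is finite, and certain entries of the
matrices $x_{j,e}$ must vanish because of the grading. We obtain
\[
 T^\mu(x_{j,e})=(a')^{-1}x_{j,e}T^e(a)+\cdots,
\]
where the omitted terms involve only $X_i$ with $i>j$. These equations have the
form \eqref{tri}. Join them to the original equations and to the vanishing
conditions, and apply Lemmas~\ref{l:tri} and~\ref{l:dim}.
\end{proof}

\subsection{Degree of the formal symmetry}

The next theorem shows that, for systems also, only one degree of $G$ has to be
tested. The scalar case, and the idea of solving the Lax equation and the
equation $H^k=G^\mu$ simultaneously, are due to \citet{Adl14}. For matrices the
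leading term of the root has to be chosen with care.

\begin{thm}\label{th:root}
If there is a nondegenerate approximate formal symmetry $G$ of length $r\ge1$
and degree $k\ne0$, then there is a nondegenerate one of length $r$ and degree
$\mu$.
\end{thm}

\begin{proof}
Replacing $G$ by $G^{-1}$ if necessary, we assume $k>0$.

1) {\em Leading term.} Since $r\ge1$, the component $G_k$ commutes with $A$. So
does $C=G_k^\mu A^{-k}$, which has degree $0$ and is therefore an invertible
matrix. By \eqref{A}, $aT^\mu(C)=Ca$. Thus the characteristic polynomial $\chi$
of $C$ is invariant under $T^\mu$, and its coefficients are constant. As
$\chi(0)\ne0$, Hermite interpolation gives $\pi\in\CC[x]$ with $\pi(x)^k\equiv
x\pmod\chi$. Put
\[
 Z=\pi(C),\qquad B=ZA.
\]
Then $Z$ commutes with $A$, and $B^k=G_k^\mu$. The eigenvalues of $Z$ are
$\zeta_i=\pi(\lambda_i)$, where $\lambda_i$ are the roots of $\chi$. Since
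$\zeta_i^k=\lambda_i$,
\begin{equation}\label{zeta}
 \zeta_i^k=\zeta_j^k\quad\Longrightarrow\quad\zeta_i=\zeta_j.
\end{equation}

2) {\em A B\'ezout identity.} Consider the $\CC$-linear operators
\[
 P(X)=[A,X],\qquad Q(X)=\sum_{i=0}^{k-1}B^iXB^{k-1-i}.
\]
They lie in the commutative algebra generated by the left and right
multiplications by $A^{\pm1}$ and $Z^{\pm1}$. Let $\sigma(X)=AXA^{-1}$,
$\tau(X)=ZXZ^{-1}$ and $\phi(x)=1+x+\dots+x^{k-1}$. Denoting right
multiplication by $\rho$, we have
\[
 P=\rho_A(\sigma-1),\qquad Q=\rho_B^{k-1}\phi(\sigma\tau),\qquad
 \phi(\sigma\tau)=\phi(\tau)+(\sigma-1)\psi,
\]
where $\psi$ is a polynomial in $\sigma,\tau$. The left and right
multiplications by $Z$ generate a finite-dimensional commutative $\CC$-algebra
containing $\tau$. Each character of this algebra sends $\phi(\tau)$ to some
$\phi(\zeta_i/\zeta_j)$, which is nonzero by \eqref{zeta}. Hence $\phi(\tau)$
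has an inverse $\theta$ in this algebra, and
\begin{equation}\label{Bez}
 \tilde PP+\tilde QQ=1,\qquad
 \tilde P=-\theta\psi\rho_A^{-1},\quad \tilde Q=\theta\rho_B^{1-k}.
\end{equation}

3) {\em Lower terms.} We construct, for $s=1,\dots,r$, a series $H=B+\cdots$
such that
\begin{equation}\label{ind}
 \deg(H^k-G^\mu)\le k\mu-s,\qquad \deg\LL(H)\le2\mu-s.
\end{equation}
For $s=1$ take $H=B$. Suppose that \eqref{ind} holds with $s<r$. Let $U$ be the
component of $H^k-G^\mu$ of degree $k\mu-s$, and $U'$ the component of $\LL(H)$
of degree $2\mu-s$. Compare the components of degree $k\mu+\mu-s$ in
\[
 \LL(H^k)-\LL(G^\mu)=\LL(H^k-G^\mu).
\]
The term $\LL(G^\mu)$ does not contribute, since $s<r$. As $\LL$ is a
derivation, we get $Q(U')=-P(U)$. By \eqref{Bez}, the element $X=\tilde
P(U')-\tilde Q(U)$, which is homogeneous of degree $\mu-s$, satisfies
\[
 P(X)=U',\qquad Q(X)=-U.
\]
The change $H\to H+X$ replaces $U$ by $U+Q(X)=0$ and $U'$ by $U'-P(X)=0$, and
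leaves the higher components intact. This gives \eqref{ind} for $s+1$. At $s=r$
we obtain the required series.
\end{proof}

\subsection{Finiteness of the test}

We use the Ritt--Raudenbush basis theorem \citep[Chapter III, \S4]{Kol73} in the
following form. Let $\Sigma$ be any set of differential polynomials over $\CC$
in finitely many unknowns, with respect to finitely many commuting derivations.
Then some finite subset of $\Sigma$ generates the same radical differential
ideal. In particular, this subset has the same zeros as $\Sigma$ in every
differential field over $\CC$.

\begin{thm}\label{th:main}
For every type there is a number $N$, independent of $f$ and $\Omega$, with the
following property. Let a nondegenerate lattice of this type admit a
nondegenerate approximate formal symmetry of nonzero degree and of length $N$.
Then it admits an exact nondegenerate formal symmetry of degree $\mu$. Moreover,
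in both cases {\rm(S)} and {\rm(C)}, for all $k\in\ZZ$ and $r\ge N$, every
element of $V_{k,r}$ agrees in the components of degrees $k,\dots,k-r+N$ with an
exact solution of $\LL'(X)=0$ of degree at most $k$.
\end{thm}

\begin{proof}
The first assertion follows from the second and Theorem~\ref{th:root}. The
second remains true when $N$ is increased, so the cases (S) and (C) can be
treated separately. We first prove that, for some $N$, every lattice satisfying
the hypothesis has
\begin{equation}\label{stab}
 W_{k,r}=W_{k,N}\qquad\text{for all }k\in\ZZ,\ r\ge N.
\end{equation}

1) {\em Limiting dimensions.} Suppose that no such $N$ exists. By
Theorem~\ref{th:root}, for every $i\ge1$ there is then a lattice $f_i$ of the
given type which has a nondegenerate approximate formal symmetry $G$ of degree
$\mu$ and length $i$, and whose dimensions $v_i,w_i$ satisfy
\begin{equation}\label{drop}
 w_i(k_i,r_i)<w_i(k_i,i)\qquad\text{for some }k_i\in\ZZ,\ r_i>i.
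\end{equation}
Right multiplication by $G^{\pm1}$ and \eqref{Leib} show that
$W_{k+\mu,r}=W_{k,r}G_\mu$ for $r\le i$. Hence
\begin{equation}\label{per}
 w_i(k+\mu,r)=w_i(k,r),\qquad r\le i.
\end{equation}
For fixed $k,r$, the numbers $w_i(k,r)$ are bounded, by Lemma~\ref{l:V}. A
diagonal argument gives an infinite set $I$ of indices along which each of them
is eventually constant. From now on $i\in I$. Denote the eventual values of
$w_i(k,r)$ and $v_i(k,r)$ by $\bar w(k,r)$ and $\bar v(k,r)$. They are related
by \eqref{vw}.

2) {\em An upper bound.} The nonnegative integers $\bar w(k,r)$ are periodic in
$k$ and nonincreasing in $r$. So there is $s$ such that $\bar w(k,r)=\bar
w(k,s)$ for all $k$ and all $r\ge s$. For large $i\ge s$ we have $w_i(k,r)=\bar
w(k,r)$ on the finite set $0\le k<\mu$, $r\le s$. By \eqref{per} this extends to
all $k$ and $r\le s$. For $r\ge s$,
\[
 w_i(k,r)\le w_i(k,s)=\bar w(k,s)=\bar w(k,r).
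\]
Thus, for all sufficiently large $i$,
\begin{equation}\label{up}
 w_i(k,r)\le\bar w(k,r)\qquad\text{for all }k,r.
\end{equation}

3) {\em A lower bound.} Let $\Sigma$ be the union, over all $k$ and $r$, of the
sets $\Sigma_{k,r,\bar v(k,r)}$ from Lemma~\ref{l:V}. They all involve the same
finitely many unknowns and derivations. By the basis theorem, finitely many of
the inequalities $v(k,r)\ge\bar v(k,r)$ imply all of them. Any finite number of
these inequalities holds for $f_i$ with large $i$. Hence, for all sufficiently
large $i$,
\begin{equation}\label{low}
 v_i(k,r)\ge\bar v(k,r)\qquad\text{for all }k,r.
\end{equation}

In view of the sum in \eqref{vw}, the bounds \eqref{up} and \eqref{low} force
$w_i(k,r)=\bar w(k,r)$ for all $k,r$. So $w_i(k,r)$ does not depend on $r$ for
$r\ge s$. Since $i\ge s$, this contradicts \eqref{drop}, and \eqref{stab} is
proved.

4) {\em Passage to an exact solution.} We show by induction on $r\ge N$, for all
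$k$ at once, that each $X\in V_{k,r}$ agrees in its first $r-N+1$ components
with an element of $V_{k,r+1}$. By \eqref{stab} there is $X'\in V_{k,r+1}$ with
$X'_k=X_k$. This settles the case $r=N$. If $r>N$, then $X-X'$, with its
component of degree $k-r$ removed, belongs to $V_{k-1,r-1}$. By induction it
agrees in $r-N$ components with some $X''\in V_{k-1,r}\subseteq V_{k,r+1}$, and
$X'+X''$ is the required element.

Repeating this step gives elements of $V_{k,r},V_{k,r+1},\dots$ in which each
component eventually stops changing, while the first $r-N+1$ components never
change. Their limit satisfies $\LL'(X)=0$.
\end{proof}

\subsection{Consequences}

Let $N$ be as in Theorem~\ref{th:main}. We begin with the statement announced in
the Introduction.

\begin{cor}\label{c:scalar}
For a scalar lattice \eqref{ut} with $f^{(m)}\ne0$, the following are
equivalent:
\begin{itemize}
\item[\rm(a)] equation \eqref{Lax} has a solution of the form \eqref{G};
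\item[\rm(b)] the first $N$ equations \eqref{gj} have a common solution
$g_0,\dots,g_{1-N}\in\FF$;
\item[\rm(c)] $v(0,mN+m)>N$ in case {\rm(S)}.
\end{itemize}
Moreover, these properties are equivalent to a finite system of algebraic
partial differential equations, depending only on $m$, for the functions
$f(\xi_{\iota(1)},\dots,\xi_{\iota(2m+1)})$ of $4m+2$ variables.
\end{cor}

\begin{proof}
Clearly (a) implies (b). Under (b), the sum
$f^{(m)}T^m+\dots+f^{(1)}T+g_0+\dots+g_{1-N}T^{1-N}$ has length $m+N$. By
Theorem~\ref{th:main} its first $m+1$ terms extend to an exact solution, which
gives (a).

Under (a), the truncations of $1,G^{-1},\dots,G^{-N}$ are linearly independent
elements of $V_{0,mN+m}$, which gives (c). Conversely, assume (c) and put
$r=mN+m$. All the numbers $w$ are at most $1$, because the ratio of two nonzero
solutions of a homogeneous equation \eqref{gj} is invariant under $T^m$. In the
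sum \eqref{vw} for $v(0,r)$, the terms with $j=0$ or $r-j<N$ therefore
contribute at most $N$. So $w(-j,r-j)=1$ for some $j>0$ with $r-j\ge N$. By
Theorem~\ref{th:main} there is an exact formal symmetry of degree $m$. Now (a)
follows from the result of \citet[section 2]{Adl14} that a scalar Lax equation
with a solution of positive degree has one of the form \eqref{G}.

For the last assertion, apply Lemma~\ref{l:V} with $p=2m+1$ to (c), pass to a
finite subsystem by the basis theorem, and clear the denominators which come
from $1/f^{(m)}$.
\end{proof}

In particular, property (a) is preserved by locally uniform limits of
holomorphic right-hand sides on $\Omega^{2m+1}$, provided that $f^{(m)}$ does
not vanish identically in the limit. Formal symmetries in $\FF((T))$ are covered
by the reflection $u_j\to u_{-j}$.

\begin{cor}\label{c:one}
Let a nondegenerate lattice have one symmetry $u_{,\tau}=g$ such that $g_*$ is
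nondegenerate of degree $k\ge N$. Then it has an exact nondegenerate formal
symmetry of degree $\mu$.
\end{cor}

\begin{proof}
Linearizing $\nabla_f(g)=\nabla_g(f)$ gives $\LL(g_*)=\nabla_g(f_*)$. The
right-hand side has degree at most $\mu$, so $g_*$ has length $k$.
\end{proof}

For scalar equations the hypothesis means only that $g$ depends on some $u_k$
with $k\ge N$.

\begin{cor}\label{c:alg}
For each fixed type there exists an algorithm which decides whether a
nondegenerate lattice, with $f$ rational over $\QQ$, has a nondegenerate formal
symmetry of nonzero degree.
\end{cor}

\begin{proof}
By Theorems~\ref{th:root} and~\ref{th:main}, the question is whether $W_{\mu,N}$
contains a nondegenerate element. Lemma~\ref{l:V} and Theorem~\ref{th:sol}, used
with a rational regular point, give a basis $X^{(1)},\dots,X^{(d)}$ of this
space by linear algebra over $\QQ$. It remains to check whether
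$\det\sum_i\lambda_iX^{(i)}A^{-1}$ is a nonzero polynomial in the $\lambda_i$.
\end{proof}

This is an existence statement: the algorithm contains the constant $N$, whose
value we have not determined.

\section{Examples}\label{s:ex}

The first example lists some classes covered by Theorem~\ref{th:main}. The other
two show the limits of the theorem.

\begin{exmp}
The Ablowitz--Ladik lattice
\[
 u_{,t}=(1-uv)(u_1+u_{-1}),\qquad v_{,t}=-(1-uv)(v_1+v_{-1})
\]
has $f^{(\pm1)}=(1-uv)\diag(1,-1)$. It is nondegenerate in the standard grading,
and both (S) and (C) apply.

For a Toda type lattice $u_{,t}=v$, $v_{,t}=\varphi(v,u_{-1},u,u_1)$ with
$b=\partial\varphi/\partial u_1\ne0$, the matrix $f^{(1)}$ is nilpotent.
However, the weights $\ell=2$, $\epsilon=(0,1)$ give
\[
 \mu=1,\qquad A=\begin{pmatrix}0&1\\ bT&0\end{pmatrix},\qquad A^2=\diag(b,b)\,T.
\]
So one number $N$ serves all lattices of this form.

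A scalar lattice $\partial_t(u_n)=f_n(u_{n-m},\dots,u_{n+m})$ with $f_{n+q}=f_n$
is an autonomous system for $u^\alpha_j=u_{qj+\alpha-1}$. If $\partial
f_n/\partial u_{n+m}\ne0$ for all $n$, it is nondegenerate with $\ell=q$,
$\epsilon_\alpha=\alpha-1$ and $\mu=m$.
\end{exmp}

\begin{exmp}\label{ex:low}
For the equation
\[
 u_{,t}=u_m+\tfrac12u_{-m}^2
\]
we have $F=T^m+u_{-m}T^{-m}$ and $\LL(F)=D_t(u_{-m})T^{-m}$. Thus $G=F$ solves
the first $2m$ equations \eqref{gj}. Suppose that the first $2m+1$ have a common
solution, so that $\deg\LL(G)<-m$. Since $\LL$ preserves the exponent of $T$
modulo $m$, we may assume that $G=F+y_0+y_1T^{-m}+y_2T^{-2m}$. The coefficients
of $T^m$ and $T^0$ show that $y_0$ and $y_1$ are constant. The coefficient of
$T^{-m}$ then gives
\[
 (T^m-1)(y_2)=u+\tfrac12u_{-2m}^2.
\]
The Euler operator $\sum_jT^{-j}\partial/\partial u_j$ annihilates the left-hand
side and sends the right-hand side to $1+u$, a contradiction. Hence the number
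of conditions in Corollary~\ref{c:scalar}(b) cannot be less than $2m+1$.
\end{exmp}

\begin{exmp}
Without a nondegenerate $G$, an obstruction can appear arbitrarily late within
one type. For a positive integer $\kappa$, consider the system
\begin{align*}
 u_{,t}&=u(u_1-u+1),\\
 x_{,t}&=u(x_1-x)+x_{-1}/u_{-1},\\
 y_{,t}&=u(y_1-y)-\kappa y+x_{-1}/u_{-1}.
\end{align*}
It is nondegenerate, with $f^{(1)}=\diag(u,u,u)$. Split the matrices into blocks
corresponding to $u$ and $(x,y)$, and put $\Lambda=uT$, $\Delta=u(T-1)$. Then
$F_{12}=0$, the block $F_{21}$ vanishes when all $x_j=y_j=0$, and
\[
 F_{11}=\Delta+u_1-u+1,\quad F_{22}=\Delta+M_0+M_1\Lambda^{-1},\quad
 M_0=\begin{pmatrix}0&0\\0&-\kappa\end{pmatrix},\quad
 M_1=\begin{pmatrix}1&0\\1&0\end{pmatrix}.
\]
One checks directly that $D_t(\Lambda)-[\Delta,\Lambda]=\Lambda$ and
$D_t(\Delta)=(F_{11}-\Delta)\Delta$.

Let the only nonzero block of $X$ be
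$X_{21}=\sum_{j\ge0}\eta_j\Lambda^{-j}\Delta^{-1}$, where $\eta_j\in\FF^2$, and
put $\eta_j=0$ for $j<0$. The only nonzero block of $\LL(X)$ is then
\begin{equation}\label{eta}
 \sum_{j\ge-1}\Bigl(D_t(\eta_j)-(T-1)(\eta_{j+1})-(j+M_0)\eta_j
   -M_1T^{-1}(\eta_{j-1})\Bigr)\Lambda^{-j}\Delta^{-1}.
\end{equation}
For constant vectors $\eta_j=(\alpha_j,\beta_j)^\top$ with $\eta_0=(1,0)^\top$,
the vanishing of the successive terms means
\[
 \alpha_j=(-1)^j/j!,\qquad (\kappa-j)\beta_j=\alpha_{j-1},\qquad j\ge1.
\]
These equations are solvable for $j<\kappa$ and inconsistent at $j=\kappa$. The
sum over $j<\kappa$ is an approximate formal symmetry of degree $-1$ and length
$\kappa+1$, with a nilpotent leading component.

No exact formal symmetry has this leading component. Indeed, by Lemma~\ref{l:V}
and Theorem~\ref{th:sol} its coefficients would be polynomials in
$u_j^{\pm1},x_j,y_j$. The substitution $x_j=y_j=0$ commutes with $T$ and $D_t$
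and makes $F$ block diagonal. After this substitution the block $X_{21}$ would
make \eqref{eta} vanish. By induction each $(T-1)(\eta_j)$ would be constant,
hence so would each $\eta_j$, and we would meet the inconsistency at $j=\kappa$.
\end{exmp}

\section{Conclusion}\label{s:conc}

For nondegenerate lattices of a given type, the existence of a nondegenerate
formal symmetry is settled by a bounded number of steps, taken in a single
degree known in advance. For rational equations these steps reduce to linear
algebra.

Three questions are left open. The first is the value of $N$. Our proof is not
constructive, and for scalar equations we have only the lower bound $2m+1$ of
Example~\ref{ex:low}. The second concerns systems whose leading part is
degenerate for every choice of weights, to which Lemma~\ref{l:V} does not apply.
The third is whether formal symmetries of a scalar lattice imply the existence
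of higher symmetries. The results above show that the necessary conditions
reduce to finitely many; they do not assert that these conditions are sufficient
for an infinite hierarchy.

\end{document}
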